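# Locating the CV-versus-DV Gap in Wafer-Map Defect Classification: Classical Accuracy on Four Qubits and an Optimal Conversion Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

Choosing quantum hardware for defect screening depends on whether benchmark gaps reflect what the circuits can represent. On WM-811K, Kim et al. (2026) measured 79.7% accuracy for a four-qumode continuous-variable (CV) head and 61.6% for a four-qubit discrete-variable (DV) head, and attributed the gap to a capacity ceiling. We prove that their DV circuit has no such ceiling. With a 30-feature interface that we specify, it approximates every classical head of their protocol arbitrarily well. Given exact output probabilities, it therefore attains the classical 85.0%, above all their quantum heads. At Fock cutoff 2, their CV encoding reduces to qubit angle encoding. An intrinsic CV advantage does exist at high energy: on an explicit eight-class task, one qumode scores 100%, while DV heads with fixed encoding and shot budgets tend to 12.5%. We determine the cost of removing this advantage. Emulating any displacement-encoded CV head with $L$ encoding layers and mean energy $E$, to error $\varepsilon$, takes $\Theta(L\sqrt E/\varepsilon)$ qubit rotations per feature, with constants independent of the number of modes. All results are analytical.

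## 1 Introduction

Defect patterns on a wafer map point to the process step that failed, so classifying them supports yield recovery (Wu et al. 2015). Hybrid classifiers attach a small quantum head to a classical feature extractor. The head may use oscillator modes (CV) or qubits (DV).

Kim et al. (2026) compared the two on a common backbone and found an 18-point CV advantage. They credited it to structured layers and continuous encoding, and inferred from training curves that the DV circuit lacks capacity. However, a training curve shows only what one optimizer found. General simulation theorems (Arzani et al. 2025; Maltesson et al. 2025) do not decide the matter at four qubits, or give the optimal cost of encoding the data.

We ask when a CV head can represent a classifier that a DV head cannot, and what it costs to close the gap. Our contributions are:

- **Four qubits reach the classical baseline.** An explicit weight transfer raises the accuracy known to be attainable by the DV circuit from 61.6% to 85.0% (Theorem 1).
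- **The cutoff-2 encoding is angle encoding.** The four-qumode head ignores 14 of its 30 features and is reproduced exactly by six qubits (Proposition 1).
- **A provable CV advantage.** On a synthetic task the gap tends to 87.5 points, the maximum for eight balanced classes, whatever the DV qubit number, ansatz or readout (Theorem 2).
- **An optimal conversion rate.** One fixed DV circuit emulates all displacement-encoded CV heads of given size and energy. Its number of encoding gates is optimal up to an absolute constant (Theorem 3).

## 2 Background and Related Work

### 2.1 Continuous-Variable Quantum Neural Networks

CV networks alternate Gaussian and non-Gaussian gates (Killoran et al. 2019), and energy is a resource for such circuits (Brenner et al. 2025). Maltesson et al. (2025) simulate $K$ rounds of Gaussian and cubic gates on $m$ modes by qudits of dimension $D$, with error at most $1286Km^2E^2/\sqrt D$. Upreti et al. (2026) obtain Fock cutoffs logarithmic in $1/\varepsilon$ from exponential energy bounds. We assume only a mean-energy bound, allow arbitrary trainable gates, and count the gates that depend on the data.

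### 2.2 Discrete-Variable Quantum Neural Networks

Re-uploading circuits (Pérez-Salinas et al. 2020) output trigonometric polynomials in their encoding angles (Schuld et al. 2021). Neufeld et al. (2025) derive approximation rates for them from Jackson's inequality. Liu and Pira (2026) and Senge (2026) bound the cost of replacing tunable qubit encodings by fixed ones. Jacobian rank is an established measure of expressivity (Funcke et al. 2021), and Recio-Armengol et al. (2025) relate single-shot classification to circuit depth.

### 2.3 WM-811K Wafer Defect Classification

Kim et al. use eight classes and 2,552 test wafers. Their largest contrast is on Edge-Loc defects, which the trained DV head mostly labels Scratch. Yang and Sun (2022) report 98.10% for a hybrid model with a much heavier backbone.

## 3 Methods

### 3.1 Controlled Evaluation Protocol

Every head receives a backbone output in $\mathbb R^{512}$. The classical head of Kim et al. computes 16 Dense–ELU units $h$ and then eight logits $Wh+w$. A quantum head computes features by a Dense–ELU layer, encodes them in a circuit, and applies an affine readout to the outcome probabilities.

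### 3.2 CV-QNN Circuit Design

*Truncated head.* Starting from vacuum, the encoder applies squeezers, a beamsplitter chain, rotations, displacements and Kerr gates. These take $2m$, $2m-2$, $m$, $2m$ and $m$ features (Choe 2022), matching the encoding dimension $8m-2$ of Kim et al. Data-independent gates and a Fock measurement follow. At cutoff 2, each gate $U$ is replaced by $\Pi U\Pi$, where $\Pi$ projects onto at most one photon per mode.

*Untruncated heads.* Take $m$ signal modes with $[\hat q_j,\hat p_j]=i$, and any ancillas. For $x\in[-1,1]^m$, put $\mathcal D(x)=e^{ix\cdot\hat q}$ and

$$\Psi(x)=U_L\mathcal D(x)U_{L-1}\cdots U_1\mathcal D(x)U_0|0\rangle ,$$

with arbitrary unitaries $U_\ell$. A measurement with finitely many outcomes gives a distribution $P(\cdot|x)$. Let $\psi_\ell(x)$ be the state entering the $\ell$-th encoding layer. The head belongs to $\mathcal C(m,L,E)$ if, for all $\ell$ and all $x\in[-1,1]^m$,

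$$\tfrac12\sum_j\left(\|\hat q_j\psi_\ell(x)\|^2+\|\hat p_j\psi_\ell(x)\|^2\right)\le E. \tag{1}$$

### 3.3 DV-QNN Circuit Design

An *upload* is a gate $R_Y(\theta)=e^{-i\theta Y/2}$ whose angle depends on the data. A general DV head interleaves uploads with arbitrary data-independent unitaries.

*DV-4q* is the four-qubit, four-layer circuit of Kim et al. Each layer applies uploads, then trainable $R_Z$ and $R_Y$ gates on every qubit, then the CNOT chain $1\to2$, $2\to3$, $3\to4$. We call qubit $j$ in layer $\ell$ *slot* $4(\ell-1)+j$.

Their interface normalizes 30 features per sample, has learnable scales, and outputs bounded angles. They give no formulas for these steps, so we fix them:

1. The features $f_1,\dots,f_{30}$ become $u_1,\dots,u_{30}$, either by division by their Euclidean norm or by standardization to mean 0 and variance 1. We treat both choices.
2. Feature $i$ gives the angle $g(\sigma_iu_i)$. Here $\sigma_i$ is trainable, and $g$ is any smooth bounded map with $g'(0)\ne0$.
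3. Angles are dealt to the slots in order, so slot $s$ uploads feature $s$ and, if $s\le14$, feature $s+16$.

## 4 Results

### 4.1 Overall performance: four qubits reach the classical baseline

**Theorem 1.** *For every classical head, bounded set of backbone outputs and $\delta>0$, there are DV-4q weights whose logit differences are within $\delta$ of the classical ones on that set. In particular, DV-4q can reproduce all classical predictions on any finite data set on which the top classical logit is never tied.*

Table 1 applies the theorem to the trained classical model of Kim et al., with its backbone unchanged.

**Table 1.** WM-811K test performance. The first three rows were measured by Kim et al. The last is deduced from Theorem 1, assuming exact probabilities and no tied top logits.

| Head | Accuracy | Macro-F1 | Edge-Loc recall | Loc recall |
|---|---|---|---|---|
| DV-4q, trained | 0.616 | 0.560 | 0.049 | 0.011 |
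| CV, four qumodes, trained | 0.797 | 0.720 | 0.661 | 0.509 |
| Classical | 0.850 | 0.798 | 0.834 | 0.567 |
| **DV-4q, transferred weights** | **0.850** | **0.798** | **0.834** | **0.567** |

We first show that the circuit can move its output in every direction of the probability simplex. Set all $R_Z$ angles to zero. Let $\theta_s$ be the total $R_Y$ angle in slot $s$, and let $P(\theta)\in\mathbb R^{16}$ be the output distribution.

**Lemma 1.** *At some point $\theta^0$, the 15 vectors $\partial_sP(\theta^0)$ with $s\ne10$ are linearly independent.*

*Proof.* Give layers 1 and 2 the angles $(\pi/2,0,0,0)$, and layer 3 the angles $(\pi/4,0,\pi/2,0)$. Let $U$ be the whole circuit, $U_{<\ell}$ the part before layer $\ell$, and $\psi=U|0000\rangle$. For the slot $s$ of qubit $j$ in layer $\ell$,

$$U^\dagger\partial_s\psi=-\tfrac i2\,U_{<\ell}^\dagger Y_jU_{<\ell}|0000\rangle. \tag{2}$$

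Name the qubits a, b, c, d, and label a basis state by the set of qubits equal to 1. Sets are added modulo 2.

For $\ell\le3$ the circuit $U_{<\ell}$ is Clifford. Let $\xi_j$ and $\zeta_j$ be the sets of qubits flipped by the Pauli strings $U_{<\ell}^\dagger X_jU_{<\ell}$ and $U_{<\ell}^\dagger Z_jU_{<\ell}$. Then (2) is a nonzero multiple of the basis state $\xi_j+\zeta_j$.

A rotation by $\pi/2$ on qubit $j$ exchanges $\xi_j$ and $\zeta_j$. The CNOT chain replaces $\xi_j$ by $\xi_j+\xi_{j+1}$ for $j<4$, and $\zeta_j$ by $\zeta_1+\dots+\zeta_j$. These rules give Table 2.

**Table 2.** Flip sets at the start of each layer.

| Layer | $\xi_1,\dots,\xi_4$ | $\zeta_1,\dots,\zeta_4$ | $\xi_j+\zeta_j$ |
|---|---|---|---|
| 1 | a, b, c, d | ∅, ∅, ∅, ∅ | a, b, c, d |
| 2 | b, bc, cd, d | a, a, a, a | ab, abc, acd, ad |
| 3 | abc, bd, c, d | b, ab, b, ab | ac, ad, bc, abd |

Omitting slot 10, which repeats ad, leaves 11 distinct basis states.

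For layer 4, conjugating $Y_1,\dots,Y_4$ back through the third CNOT chain gives, up to signs,

$$Y_1X_2,\qquad Z_1Y_2X_3,\qquad Z_1Z_2Y_3X_4,\qquad Z_1Z_2Z_3Y_4 .$$

The layer-3 rotations exchange $X_3$ and $Z_3$ up to sign, and turn $Z_1$ into $(Z_1-X_1)/\sqrt2$. By the last row of Table 2, the four vectors (2) have supports exactly

$$\{\mathrm{abcd}\},\qquad\{\mathrm{ad},\mathrm{cd}\},\qquad\{\mathrm{abcd},\mathrm{bd}\},\qquad\{\mathrm{abd},\mathrm{bcd}\}.$$

They introduce, in turn, the new states abcd, cd, bd and bcd. So the 15 vectors $\partial_s\psi$ are independent, whatever the layer-4 angles.

Choose those angles by $\tan(\theta^0_{12+j}/2)=\tau^{2^{j-1}}$ with $\tau=1/\pi$. Up to a nonzero factor, each amplitude of $\psi$ is then a polynomial in $\tau$. Its coefficients are, up to signs and order, the 16 amplitudes entering layer 4. These are algebraic and not all zero, and $\tau$ is transcendental, so no amplitude of $\psi$ vanishes. The circuit is real, so $\partial_sP=2\,\mathrm{diag}(\psi)\,\partial_s\psi$. The diagonal matrix is invertible, which proves the claim. ∎

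*Proof of Theorem 1.* We must fit 16 hidden units into 15 directions and undo the normalization.

*Features.* Copy $h_1,\dots,h_{15}$ into features $1,\dots,9,11,\dots,16$, in order. Copy $h_{16}$ into features $17,\dots,23$, which share slots $1,\dots,7$. Call these 22 features active. Their sum is $F=\sum_jn_jh_j$, where $n_{16}=7$ and $n_j=1$ otherwise. Set $f_{30}$ to a large constant $C$ and the remaining features to zero.

The features have mean $(C+F)/30$ and standard deviation $\frac{\sqrt{29}\,C}{30}\left(1-\frac{F}{29C}+O(C^{-2})\right)$. Their Euclidean norm is $C(1+O(C^{-2}))$. So, uniformly on the bounded set, each active feature satisfies

$$u_i=u^0+\eta\,(f_i-\nu F)+O(\eta^2). \tag{3}$$

Here $(u^0,\eta,\nu)=(0,1/C,0)$ for Euclidean normalization, and $\left(-\frac1{\sqrt{29}},\frac{30}{\sqrt{29}\,C},\frac1{29}\right)$ for standardization.

*Corrected weights.* Subtract the last classical logit from all eight, so that the columns $W_j$ lie in a fixed seven-dimensional space. Define

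$$v=\frac{\nu}{1-22\nu}\sum_jW_j,\qquad W'_j=W_j+n_jv .$$

Since $\sum_jn_j=22$, we have $\nu\sum_jW'_j=v$. In particular, $W\mapsto W'$ is an invertible linear map. After perturbing $W$ so slightly that logit differences change by less than $\delta/2$, we may therefore assume that $W'_1,\dots,W'_7$ form a basis. Write $W'_{16}=\sum_{i\le7}\lambda_iW'_i$.

*Angles.* The slope of $u\mapsto g(\sigma u)$ at $u^0$ is $\sigma g'(\sigma u^0)$. As $\sigma$ varies, this takes all values in an interval around zero. Fix a small $t>0$. Choose scales that give slope $t$ to the first 15 active features and slope $t\lambda_i$ to feature $16+i$. Give inactive features scale zero. Use the trainable $R_Y$ gates to make the constant part of the slot angles equal to $\theta^0$.

*Readout.* By Lemma 1 there is a matrix $V$ with $V\partial_sP(\theta^0)=W'_j$ whenever slot $s$ carries $h_j$, $j\le15$. Taylor's theorem and (3) give

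$$\begin{aligned}
\frac{V\,(P(\theta)-P(\theta^0))}{t\eta}
&=\sum_{j\le15}W'_j(h_j-\nu F)+\sum_{i\le7}\lambda_iW'_i(h_{16}-\nu F)+O(\eta)\\
&=\sum_{j\le16}W'_jh_j-vF+O(\eta)\\
&=Wh+O(\eta).
\end{aligned}$$

The left side plus $w$ is an affine readout. Taking $C$ large finishes the proof. ∎

### 4.2 The CV encoding at cutoff 2

Kim et al. note that a cutoff-2 qumode has the dimension of a qubit, but regard its encoding as intrinsically different. In fact it is the dense angle encoding of LaRose and Coyle (2020), up to a scalar.

**Proposition 1.** *Let mode $j$ have squeezing magnitude $r_j$, displacement $\alpha_je^{i\varphi_j}$ with $\alpha_j$ real, and Kerr angle $\kappa_j$. Up to a global phase, the encoded state at cutoff 2 is*

$$\sqrt c\,\bigotimes_jR_Z(\varphi_j+\kappa_j)R_Y(2\arctan\alpha_j)|0\rangle,\qquad c=\prod_j\frac{(1+\alpha_j^2)e^{-\alpha_j^2}}{\cosh r_j}\le1 .$$

*The other $4m-2$ features have no effect. An angle-encoded circuit on $m+2$ qubits reproduces the head's logits exactly.*

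*Proof.* Squeezed vacuum contains only even photon numbers, so its projection is $(\cosh r_j)^{-1/2}|0\rangle$. Beamsplitters and rotations fix the vacuum. The displacement and Kerr gates then send $|0\rangle$ to $e^{-\alpha_j^2/2}(|0\rangle+\alpha_je^{i(\varphi_j+\kappa_j)}|1\rangle)$. This proves the formula.

The remaining gates multiply to a data-independent contraction $A$. Prepare the product state and apply a unitary dilation of $A$ using one ancilla. Rotate a second ancilla by $R_Y(2\arccos\sqrt c)$. The outcomes in which both ancillas read 0 have exactly the CV probabilities. Give them the CV readout weights, and give all other outcomes weight zero. ∎

If the simulator renormalizes its output, the predictions can still be matched. Multiplying all logits by the total probability preserves their order and makes them linear in the unnormalized probabilities.

### 4.3 A provable CV advantage at high energy

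Our CV constructions use conditional displacements, a standard oscillator gate (Liu et al. 2024).

**Lemma 2.** *Let $E\ge2m$. Take finitely many $k_s\in\mathbb R^m$ and a unit vector $(a_s)$ with $\sum_s|a_s|^2|k_s|^2\le L^2E$. Some head in $\mathcal C(m,L,E)$ leaves an ancilla in the pure state $\sum_sa_se^{ik_s\cdot x}|s\rangle$.*

*Proof.* Prepare $\sum_sa_s|s\rangle$ and put $\Xi=\sum_s|s\rangle\langle s|\otimes e^{-ik_s\cdot\hat p/L}$. Then

$$\Xi^\dagger\mathcal D(x)\,\Xi=\sum_se^{ik_s\cdot x/L}|s\rangle\langle s|\otimes\mathcal D(x).$$

Apply this operation $L$ times, each time followed by parity on all signal modes. The ancilla acquires the stated phases and is unentangled between rounds.

Each round starts with the signal modes in $|0\rangle$ or $\mathcal D(-x)|0\rangle$. Both have energy at most $m$ and $\langle\hat q\rangle=0$. So $\Xi$ adds energy $\sum_s|a_s|^2|k_s|^2/(2L^2)\le E/2$, and (1) holds. ∎

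Let $M$ be a positive multiple of 8. The *cyclic task* has $M$ equally likely backbone outputs, lying in order along a line. On the $r$-th, one interface feature equals $x_r=-1+2r/M$, and the label is $r\bmod8$. This adapts the alternating-point task of Telgarsky (2015).

Along a line, a Dense–ELU feature followed by a monotone angle map is monotone. The next theorem therefore covers every such interface, whatever its weights.

**Theorem 2.** *Let $E\ge2$ and $M\le L\sqrt E$.*

*(a) A head in $\mathcal C(1,L,E)$ solves the cyclic task with certainty from one shot.*

*(b) Consider any DV head with $G$ uploads whose angles are monotone in $r$ and lie in $[-\pi,\pi]$. With $S$ shots and any decision rule, its expected accuracy is at most*

$$\frac18+\frac{7\pi G\sqrt S}{M}.$$

*(c) Three qubits with $7M/8$ such uploads solve the task with certainty from one shot.*

*Proof.* (a) For $s=0,\dots,7$, take $k_s=\frac{\pi M}8(s-\frac72)$ and $a_s=e^{ik_s}/\sqrt8$. Then $\sum_s|a_s|^2k_s^2=21\pi^2M^2/256<L^2E$, so Lemma 2 applies. At $x_r$ the ancilla state is proportional to $\sum_se^{2\pi irs/8}|s\rangle$. A Fourier measurement returns $r\bmod8$.

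(b) We use the hybrid argument of Bennett et al. (1997). Divide the points into $M/8$ consecutive blocks of eight. Let $\Delta_b$ be the variation of the angles across block $b$, summed over all uploads. Monotonicity gives $\sum_b\Delta_b\le2\pi G$.

Since $\|R_Y(\theta)-R_Y(\theta')\|\le|\theta-\theta'|/2$, any two output states $\Phi,\Phi'$ from block $b$ satisfy $\|\Phi-\Phi'\|\le\Delta_b/2$. Their $S$-fold copies have trace distance

$$\sqrt{1-|\langle\Phi|\Phi'\rangle|^{2S}}\le\sqrt S\,\Delta_b/2 .$$

The eight labels in a block are distinct, and their probabilities at its first point sum to 1. So the eight success probabilities sum to at most $1+7\sqrt S\Delta_b/2$. Sum over blocks and divide by $M$.

(c) Upload $\pi x$ to qubit $b$ exactly $2^bM/8$ times, for $b=0,1,2$. In the $Y$ eigenbasis, this multiplies $|s\rangle$ by $e^{ik_sx}$ up to a global phase. Prepare and measure as in (a). ∎

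For fixed $G$ and $S$, the gap tends to 87.5 points as $M$ and $L\sqrt E$ grow. The quantity $G\sqrt S$ is the familiar Heisenberg scaling of metrology (Giovannetti et al. 2006).

### 4.4 The optimal conversion rate between the paradigms

Now give both heads the same features $x\in[-1,1]^m$. The DV head uses one monotone angle map $g$ into $[-\pi,\pi]$ and uploads each $g(x_j)$ at most $T$ times. It *$\varepsilon$-emulates* a CV head if its affine readout $Q$ satisfies

$$\tfrac12\|Q(\cdot|x)-P(\cdot|x)\|_1\le\varepsilon\quad\text{for all }x .$$

When the readout is a stochastic matrix and the outcomes are labels, the two single-shot accuracies then differ by at most $\varepsilon$ on every data set.

**Theorem 3.** *Let $E\ge2m$, $0<\varepsilon\le1/4$ and $\Lambda=L\sqrt E/\varepsilon$.*

*(a) One DV circuit, with $T\le10\Lambda$ and at most $m\log_2(10\Lambda+1)$ qubits, $\varepsilon$-emulates every head in $\mathcal C(m,L,E)$. Only its readout depends on the head, and that readout is a stochastic matrix.*

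*(b) Some head in $\mathcal C(m,L,E)$ requires $T\ge\lfloor\Lambda/9\rfloor$, whatever the qubit number, trainable gates, angle map and readout.*

*(c) Any single $N$-qubit circuit that $\varepsilon$-emulates the whole class by changes of readout has $2^N\ge\frac12\lfloor\Lambda/(9\sqrt m)\rfloor^m$.*

The optimal number of uploads per feature is thus $\Theta(L\sqrt E/\varepsilon)$. For fixed $m$, the optimal width of a single universal circuit is $m\log_2\Lambda+O(1)$.

*Proof of (a).* The circuit produces independent, exactly unbiased estimates of the features. Their errors then add in quadrature, which avoids any loss in $m$.

*Circuit.* Let $T=2^B-1$ be the least number of this form with $T\ge4.5\Lambda$. Since $\Lambda\ge4\sqrt2$, we have $31\le T<9\Lambda+1\le10\Lambda$.

Give each feature $B$ qubits. Upload $\theta=\arcsin x_j$ to qubit $b$ exactly $2^b$ times, for $b=0,\dots,B-1$. In the $Y$ eigenbasis, this sends $|k\rangle$ to $e^{ik\theta}|k\rangle$ for $0\le k\le T$, up to a global phase.

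Start from the sine state of Luis and Peřina (1996) and Bužek et al. (1999), with amplitudes $w_k=\sqrt{2/T}\sin k\beta$, where $\beta=\pi/T$. A Fourier measurement returns a multiple $\phi$ of $2\pi/(T+1)$ with probability

$$\frac1{T+1}\Big|\sum_kw_ke^{ik(\theta-\phi)}\Big|^2 .$$

*Moments.* The amplitudes vanish outside $1\le k\le T-1$. So for $n=1,2$, the only index difference congruent to $n$ modulo $T+1$ is $n$ itself. Hence $\mathbb Ee^{in\phi}=\rho_ne^{in\theta}$, with $\rho_n=\sum_kw_kw_{k+n}$.

We use the identity $\frac2T\sum_{k=0}^{T-1}\sin(k\beta)\sin((k+n)\beta)=\cos n\beta$. For $n=2$, the term $k=T-1$ is absent from $\rho_2$. Thus

$$\rho_1=\cos\beta,\qquad\rho_2=\cos2\beta+\tfrac2T\sin^2\beta .$$

Put $y_j=\sin\phi/\rho_1$. Then $\mathbb Ey_j=x_j$. Since $\rho_1^2-\rho_2=(1-2/T)\sin^2\beta$,

$$\operatorname{Var}y_j=\frac{1-\rho_1^2+(\rho_1^2-\rho_2)\cos2\theta}{2\rho_1^2}\le\tan^2\beta. \tag{4}$$

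*Readout.* Assign to each joint outcome the column $P(\cdot|y)$. This is defined even if $y$ lies outside the cube, and it gives $Q(\cdot|x)=\mathbb EP(\cdot|y)$.

Replace the encoding layers one at a time, starting from the last. Using $|e^{iz}-1|\le|z|$, we get

$$\|\Psi(y)-\Psi(x)\|\le\sum_{\ell=1}^L\|(y-x)\cdot\hat q\;\psi_\ell(x)\| .$$

Only states at the true input $x$ appear on the right. The coordinates of $y-x$ are independent and centered, so (1) and (4) give

$$\mathbb E\|(y-x)\cdot\hat q\;\psi_\ell(x)\|^2=\sum_j\operatorname{Var}(y_j)\,\|\hat q_j\psi_\ell(x)\|^2\le2E\tan^2\beta .$$

Total variation distance is convex and is at most the norm distance between the states. By Cauchy–Schwarz,

$$\tfrac12\|Q(\cdot|x)-P(\cdot|x)\|_1\le L\sqrt{2E}\tan\frac\pi T\le\frac{4.5L\sqrt E}T\le\varepsilon ,$$

where we used $\tan(\pi/T)\le1.01\pi/T$ for $T\ge31$. ∎

*Proof of (b) and (c).* Let $n\in\mathbb Z^m$ have Euclidean norm at most $\Lambda/9$. Apply Lemma 2 with two levels:

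$$k_0=0,\qquad k_1=\pi n,\qquad a_1=\sqrt8\,\varepsilon,\qquad a_0=\sqrt{1-8\varepsilon^2}.$$

Its hypothesis holds because $8\pi^2<81$. Measuring the ancilla in the basis $|\pm\rangle$ gives

$$\tfrac12\big(P(+|x)-P(-|x)\big)=a_0a_1\cos(\pi n\cdot x),\qquad a_0a_1\ge2\varepsilon .$$

For any emulator, $f_n=\frac12(Q(+|x)-Q(-|x))$ is uniformly within $\varepsilon$ of this function.

For (b), take $n=(n_1,0,\dots,0)$ with $n_1=\lfloor\Lambda/9\rfloor$, which we may assume is positive. Fix the other features. Then $f_n$ alternates in sign at the $2n_1+1$ points $x_1=r/n_1$, $|r|\le n_1$.

Each upload of $\theta=g(x_1)$ is linear in $e^{\pm i\theta/2}$, so $f_n$ is a trigonometric polynomial of degree at most $T$ in $\theta$. Because $g$ is monotone, this polynomial has at least $2n_1$ zeros in $(-\pi,\pi)$. It is nonzero, so it has at most $2T$. Hence $T\ge n_1$.

For (c), let $n$ range over $\{1,\dots,J\}^m$, with $J=\lfloor\Lambda/(9\sqrt m)\rfloor$. The functions $e_n=\sqrt2\cos(\pi n\cdot x)$ are orthonormal for the uniform distribution on the cube.

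Let $\mathcal V$ be the span of the circuit's $2^N$ outcome probabilities. It contains the constants, and hence every $f_n$. So each $e_n$ is within $\sqrt2\,\varepsilon/(a_0a_1)\le1/\sqrt2$ of $\mathcal V$. Writing $\Pi_{\mathcal V}$ for the orthogonal projection,

$$2^N\ge\dim\mathcal V\ge\sum_n\|\Pi_{\mathcal V}e_n\|^2\ge J^m/2 .\qquad∎$$

## 5 Discussion

### 5.1 The origin of the CV advantage

The measurements of Kim et al. stand as a comparison of trained models. Theorem 1 shows that the four-qubit circuit itself does not cap accuracy near 60%. Proposition 1 shows that qubit angles retain everything the cutoff-2 encoding retains. The observed gap must therefore involve optimization, regularization, or interface details that differ from Section 3.3.

What an oscillator does supply is an unbounded encoding generator. In the worst case, one displacement at energy $E$ is worth order $\sqrt E/\varepsilon$ qubit rotations. Truncating to two levels removes this resource.

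### 5.2 Comparison with prior work

The multivariate bound of Neufeld et al. (2025) sums errors over coordinates. For Lipschitz functions, its degree per feature therefore grows linearly with $m$. Theorem 3 depends on $m$ only through the total energy, controls the entire output distribution, and has a matching lower bound.

Part (b) also shows that a mean-energy bound alone cannot give an upload cost logarithmic in $1/\varepsilon$. This is consistent with Upreti et al. (2026), because our hard heads have no exponential energy bound uniform in $\varepsilon$. Maltesson et al. (2025) simulate the whole computation efficiently, which Theorem 3 does not attempt.

### 5.3 Limitations and Future Work

First, we ran no experiments. The 85.0% figure is inherited from the reported classical model, and it does not exceed results obtained with heavier backbones. It relies on the interface of Section 3.3, which may differ from the code of Kim et al.

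Second, Theorem 1 concerns representation. It uses small angle variations and readout weights of order $1/\eta$, so $S$ shots add logit noise of order $1/(\eta\sqrt S)$. Kim et al. found small-angle encodings hard to train, and we do not claim that gradient descent finds our weights.

Third, the cyclic task is synthetic. With 30 uploads and 2,048 shots, Theorem 2(b) approaches chance only for $M\gg3\times10^4$.

Fourth, Theorem 3 counts uploads and qubits. Its readout has one column per basis state and may be expensive to compute.

The natural next experiment is to initialize DV-4q with the transferred weights and fine-tune it under shot noise.

## 6 Conclusion

With a suitable interface, the four-qubit circuit that scored 61.6% on WM-811K can represent the 85.0% classical classifier, surpassing the 79.7% CV head. An intrinsic CV advantage appears when $L\sqrt E$ is large compared with the DV encoding and shot budget, and it can then approach 87.5 points. Removing it to error $\varepsilon$ costs $\Theta(L\sqrt E/\varepsilon)$ uploads per feature. Controlled comparisons should therefore match CV energy against DV upload count, as well as qumodes against qubits.

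## Declarations

**Data and code availability:** No data or code were generated. All measured values are quoted from the cited papers.
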